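\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\oct}{\mathbb{O}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\pgl}{\mathbf{PGL}}
\newcommand{\grpF}{\mathbf{F}_{4}}
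\newcommand{\jord}{\mathrm{J}}
\newcommand{\norm}{\mathrm{N}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rV}{\mathrm{V}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Non-vanishing modulo $\ell$ of the exceptional theta lift from $\pgl_2$ to $\grpF$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shan proved that a newform $f$ on $\Gamma_0(N)$ of even weight $k\geq 12$ has a non-zero theta lift to the anisotropic group $\grpF$ over $\Q$. We prove that this lift, divided by the canonical period of $f$, is integral and non-zero modulo the primes $\ell>k$ that do not divide $N$. Nothing is assumed about $\rL$-values. The only restrictions are that $\ell\neq 13,17,31$ when $N>1$, and that $f$ is residually irreducible when $k=12$. In level one we show that the exceptional theta series with integral weights span the lattice of integral cusp forms at every prime $\ell>k$. We also show that such a prime gives a congruence between the lift of $f$ and a form orthogonal to all lifts exactly when it divides an explicit product of two critical values of $f$.
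\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\grpF$ be the automorphism group of the Euclidean Albert algebra $\jord_\Q=\mathrm{Her}_3(\oct_\Q)$. Since $\grpF(\R)$ is compact, its automorphic forms have a natural integral structure. For any construction of such forms one can therefore ask whether the result survives reduction modulo a prime. This is the information needed to produce congruences. We study this question for the theta lift attached to the dual pair $\grpF\times\pgl_2$ in $\mathbf{E}_7$.

\subsection{Motivation from \texorpdfstring{\cite{Shan}}{Shan's theorem}}
Let $f$ be a newform on $\Gamma_0(N)$ of weight $k=2n+12$, with $n\geq0$. The main theorem of \cite{Shan} says that its global theta lift to $\grpF$ is non-zero, as conjectured in level one in \cite{Shan24}. The local correspondence is studied in \cite{KS,FL,Savin}. These works use complex coefficients. To state an arithmetic refinement we need some notation.
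\begin{itemize}
\item Fix a prime $\ell$ and a place of $\overline\Q\subset\C$ above it, with valuation ring $\cO$, maximal ideal $\fl$ and residue field $\F$.
\item Let $\Omega$ be the cone of rank one elements of the Albert algebra, and $\Omega^+$ the set of its positive semi-definite real points. An \emph{Albert lattice} is a lattice which is an Albert $\Z$-algebra for the induced structure. An example is $\jord_\Z=\mathrm{Her}_3(\oct_\Z)$.
\item Let $\cV_n$ be the space of functions on $\Omega$ spanned by the $T\mapsto(T,A)^n$, with $A\in\Omega(\C)$ of trace zero. It is the irreducible representation of highest weight $n\varpi_4$. For an Albert lattice $J$, let $\cV_n(J)\subset\cV_n$ consist of the restrictions of homogeneous polynomials with integer coefficients on $J$.
\item For a finite set $S$ of primes, put $\Q_S=\prod_{p\in S}\Q_p$ and $\Z_S=\prod_{p\in S}\Z_p$. A \emph{test function at $S$} is a locally constant, compactly supported, $\Z_S^\times$-invariant function $\phi:\Omega(\Q_S)\to\cO$.
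\end{itemize}
For an Albert lattice $J\subset\jord_\Q$, a test function $\phi$ and $P\in\cV_n$, set
\begin{equation}\label{eq:theta}
\vartheta_{J,\phi,P}=\sum_{\substack{T\in J[1/S]\cap\Omega^+\\ \Tr T\in\Z}}\phi(T)\,\sigma_3\big(c_J^S(T)\big)P(T)\,q^{\Tr T},\qquad q=e^{2\pi iz}.
\end{equation}
Here $c^S_J(T)$ is the largest integer prime to $S$ that divides $T$ in $J[1/S]$. For $S=\emptyset$ and $\phi=1$ this is the exceptional theta series $\vartheta_{J,P}$ of \cite{Shan}; in that case one adds the constant term $P/240$ if $n=0$. The series \eqref{eq:theta} is a modular form of weight $k$, and the numbers $\langle\vartheta_{J,\phi,P},f\rangle$ are the values of a theta lift of $f$ that is spherical outside $S$.

We normalize Petersson products by dividing by the index in $\SL_2(\Z)$, and put
\[
\lambda_f(g)=\eta_f\,\frac{\langle g,f\rangle}{\langle f,f\rangle},
\qquad\text{with $\eta_f$ chosen so that }\lambda_f\big(\rS_k(\Gamma_0(N),\cO)\big)=\cO .
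\]
Thus $\eta_f$ is the congruence number of $f$, and $\langle f,f\rangle/\eta_f$ is Hida's canonical period.

\begin{introthm}\label{thm:A}
Let $f$ be a newform on $\Gamma_0(N)$ of weight $k=2n+12$, and let $\ell>k$ be a prime not dividing $N$. If $N>1$, assume that $\ell\neq13,17,31$. If $k=12$, assume that the residual Galois representation of $f$ is irreducible. Let $J$ run over the Albert lattices in $\jord_\Q$, $P$ over $\cV_n(J)$, and $\phi$ over the test functions at the set of prime divisors of $N$. Then all the numbers $\lambda_f(\vartheta_{J,\phi,P})$ lie in $\cO$, and one of them is a unit.
\end{introthm}

\begin{rmk}
Some hypothesis is needed in weight $12$, since $\lambda_\Delta(\vartheta_{\jord_\Z,1})=1800/691$ by \cite{EG}. The primes $13,17,31$ are excluded for $N>1$ only because of the method, and $31$ only when $N$ is odd and $a_2(f)\equiv2^{n+4}$. We do not treat the primes $\ell<k$ or $\ell\mid N$.
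\end{rmk}

\subsection{Strategy towards Theorem \ref{thm:A}}
Shan detects the lift by its $\mathbf{Spin}_9$-period, which is essentially $\rL(f,n+8)\rL(f,n+11)$. This does not suffice modulo $\ell$, because the algebraic part of that product can be divisible by $\ell$ (Example \ref{ex:179}). We construct, modulo $\fl$ only, periods that give the twisted products
\begin{equation}\label{eq:twisted}
\rL(f\otimes\chi,n+8)\,\rL(f\otimes\chi,n+11).
\end{equation}
The proof has three parts.
\begin{enumerate}
\item We find a Dirichlet character $\chi$ for which \eqref{eq:twisted} is non-zero modulo $\fl$.
\item We show that cusp forms of weight $9/2$ modulo $\fl$ are theta series in nine variables. We apply this to an Eisenstein series attached to $\chi$ that is cuspidal modulo $\fl$. The result is an exceptional theta series congruent to a Rankin--Cohen bracket of two Eisenstein series, and the pairing of this bracket with $f$ is \eqref{eq:twisted}.
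\item This theta series is ramified at auxiliary primes. A computation in the building of $\grpF(\Q_p)$ removes them.
\end{enumerate}
For comparison, non-vanishing modulo $\ell$ of Yoshida lifts is obtained in \cite{HN} from anticyclotomic twists of central values.

\subsection{Exceptional theta series and congruences}
Up to $\grpF(\R)$ there are two Albert lattices, $J_1=\jord_\Z$ and $J_2$. Their automorphism groups $\Gamma_1,\Gamma_2$ have orders $2^{15}3^65^27$ and $2^{12}3^57^213$ \cite{Gross96,EG}. By \cite[Corollary 6.3.3]{Shan}, their theta series span the complex cusp forms of level one. The next theorem is an integral version, in the spirit of the integral basis problem of \cite{Hida05}.

\begin{introthm}\label{thm:B}
Let $n\geq1$ and $k=2n+12$. The series $\vartheta_{J,P}$ with $J\in\{J_1,J_2\}$ and $P\in\cV_n(J)$ span a sublattice of $\rS_k(\SL_2(\Z),\Z)$ whose index has no prime factor larger than $k$.
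\end{introthm}

Eisenstein primes are included. The bound has to grow with $k$: modulo $\ell$, the series $\vartheta_{J,P}$ depends only on a function on $J/\ell J$, so any fixed $\ell$ divides the index when $k$ is large.

Level one forms of weight $n\varpi_4$ are the $\grpF(\R)$-equivariant functions $\alpha$ from Albert lattices to $\cV_n$. Let $Z_n\in\cV_n$ be the zonal function \eqref{eq:zonal}. Normalize the invariant bilinear form on $\cV_n$ by $(P,Z_n)=P(\rE_1)$, where $\rE_1=\mathrm{diag}(1,0,0)$, and put $(\alpha,\alpha')=\sum_i|\Gamma_i|^{-1}(\alpha(J_i),\alpha'(J_i))$. The normalized lift $\alpha_f$ of a level one eigenform $f$ is defined by $(\alpha_f(J),P)=\lambda_f(\vartheta_{J,P})$.

\begin{introthm}\label{thm:C}
Let $f$ be a normalized cuspidal eigenform of level one and weight $k=2n+12>12$, and put
\[
\mathcal L(f)=\binom{n+7}{7}\frac{(k-2)!}{(4\pi)^{k-1}\zeta(8)}\cdot\frac{\eta_f\,\rL(f,n+8)\rL(f,n+11)}{\langle f,f\rangle}.
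\]
Then $(\alpha_f,\alpha_f)=3\eta_f\mathcal L(f)/|\Gamma_1|$. If $\ell>k$, then $\mathcal L(f)\in\cO$, and $\alpha_f$ is congruent modulo $\fl$ to a form orthogonal to all theta lifts if and only if $\mathcal L(f)\in\fl$. In that case some eigenform orthogonal to all theta lifts has the same Hecke eigenvalues as $\alpha_f$ modulo $\fl$ at every prime $p\neq\ell$.
\end{introthm}

Section \ref{sec:prelim} collects facts on Eisenstein series and on the theta kernel. Sections \ref{sec:local}, \ref{sec:symbols} and \ref{sec:classical} supply the tools for parts 3, 1 and 2 of the strategy. They are combined in Section \ref{sec:global}. Section \ref{sec:levelone} completes the proof of Theorem \ref{thm:A} and proves Theorems \ref{thm:B} and \ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Modular forms modulo \texorpdfstring{$\fl$}{l}}
We assume $\ell\geq13$. Levels and conductors are prime to $\ell$ unless stated otherwise. We write $a\doteq b$ when $a\in\cO^\times b$, or $a\in\F^\times b$ for elements of $\F$. Dirichlet characters are also viewed as Galois characters, and $\omega$ is the mod $\ell$ cyclotomic character.

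Let $\rS_k(M,\cO)$ be the module of cusp forms on $\Gamma_0(M)$ with coefficients in $\cO$, and $\rS_k(M,\F)$ its reduction. We use the usual operators $\rT_m,\rU_m,\rV_m$, the Fricke involution $W_M$, and the trace $\tr$ to a lower level. Let $\TT$ be the full Hecke algebra of $\rS_k(M,\cO)$. Every linear form on $\rS_k(M,\F)$ is $a_1\circ t$ for a unique $t\in\TT_\F$. By the $q$-expansion principle, $\SL_2(\Z)$ preserves integrality and congruences. In weight at least $2$, an integral form whose constant terms all lie in $\fl$ is congruent to a cusp form.

For forms $g,h$ of weights $k_1,k_2$, the Rankin--Cohen bracket is
\[
[g,h]_n=\sum_{s=0}^n(-1)^{n-s}\binom{n+k_2-1}{s}\binom{n+k_1-1}{n-s}\,\partial^sg\;\partial^{n-s}h,\qquad\partial=q\frac{d}{dq}.
\]
For even $w$ with $2\leq w<\ell-1$ and Dirichlet characters $\psi,\psi_1,\psi_2$, put
\[
G_w(\psi)=\sum_{a,b\geq1}\psi(a)b^{w-1}q^{ab},\qquad
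G^S_w(\psi_1,\psi_2)=\sum_{\substack{a,b\geq1\\ ab\text{ prime to }S}}\psi_1(a)\psi_2(b)b^{w-1}q^{ab}.
\]
We use three known facts. The first two follow from the Lipschitz formula, with Hecke summation when $w=2$.
\begin{itemize}
\item[(E1)] If $\psi$ is even and non-trivial modulo $L$, then $G_w(\psi)$ has level $L$ and character $\psi$, and
\[G_w(\psi)|W_L\doteq\pi^{-w}\rL(w,\psi)\sum_{\Gamma_\infty\backslash\Gamma_0(L)}\psi(d)(cz+d)^{-w}.\]
In particular it vanishes at every cusp other than $0$.
\item[(E2)] Suppose that $\psi_i$ is non-trivial modulo $L_i$, that $S$ is the set of prime divisors of each $L_i$, and that $\psi_1\psi_2$ is even. Put $\widehat\psi_i(m)=\sum_{u\bmod L_i}\psi_i(u)e^{2\pi imu/L_i}$. Then $G_w^S(\psi_1,\psi_2)$ has level $L_1L_2$ and character $\psi_1\psi_2$, and
\[G^S_w(\psi_1,\psi_2)|W_{L_1L_2}\doteq\sum_{a,b\geq1}\widehat\psi_2(a)\widehat\psi_1(b)b^{w-1}q^{ab}.\]
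\item[(E3)] For $\psi$ even and primitive, $\pi^{-w}\rL(w,\psi)\doteq B_{w,\overline\psi}\in\cO$. For a fixed even $\epsilon$, the Bernoulli number $B_{w,\epsilon\xi}$ is a unit for all but finitely many even $\xi$ of $2$-power conductor. This is Washington's theorem \cite{Wash} on $B_1$, combined with the Kummer congruence $B_{w,\psi}/w\equiv B_{1,\psi\omega^{w-1}}$.
\end{itemize}

\subsection{The theta kernel}
\begin{lemma}\label{lem:modular}
The series \eqref{eq:theta} is a modular form of weight $2n+12$ on $\Gamma_0(M)$, for some $M$ with all prime factors in $S$. It is cuspidal if $n>0$.
\end{lemma}
\begin{proof}
The form $F_J(Z)=1+240\sum_{T\in J\cap\Omega^+}\sigma_3(c_J(T))e^{2\pi i(T,Z)}$ is a translate of Kim's form \cite{Kim} by an element of $\grpF(\A_f)$; see \cite[\S5.1]{Shan}. We have $\sigma_3(p^v)-p^3\sigma_3(p^{v-1})=1$, and translations of $Z$ multiply the coefficients by additive characters of $T$. Hence $\sum\phi(T)\sigma_3(c^S_J(T))e^{2\pi i(T,Z)}$, summed as in \eqref{eq:theta}, is a linear combination of forms $F_J(dZ+A)$, with $d$ a positive $S$-unit and $A\in J[1/S]$.

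So it comes from a vector of the minimal representation that is fixed by $\SL_2(\Z_p)$ for $p\notin S$. This vector is also fixed by the upper triangular subgroup of $\SL_2(\Z_S)$, because the traces are integral and the torus acts on $T$ by scalars. By \cite[Theorem 5.1.4]{Shan}, an $\SL_2(\R)$-equivariant differential operator sends $e^{2\pi i(T,Z)}$ to $P(T)q^{\Tr T}$ in weight $2n+12$. This gives the first claim. If $n>0$ the operator kills constants, which gives the second.
\end{proof}

Write $T=(a,*,T')$, where $a=(\rE_1,T)$ and $T'\in\mathrm{Her}_2(\oct)$ is the lower right block. The zonal spherical functions of the octonionic projective plane are the Jacobi polynomials $P_n^{(7,3)}(2a-1)$ \cite{Hoggar}. Therefore
\begin{equation}\label{eq:zonal}
Z_n(T)=\sum_{s=0}^n(-1)^{n-s}\binom{n+7}{s}\binom{n+3}{n-s}a^s(\Tr T')^{n-s}
\end{equation}
lies in $\cV_n(\jord_\Z)$. We write $\vartheta(\phi)=\vartheta_{\jord_\Z,\phi,Z_n}$. For a positive integer $d$ with all prime factors in $S$, the substitution $T\mapsto T/d$ gives
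\begin{equation}\label{eq:scaling}
\rU_d\,\vartheta(\phi)=d^n\,\vartheta\big(\phi(d\,\cdot)\big).
\end{equation}

Let $\Lambda=\Z\oplus\oct_\Z$, with the quadratic form $\mathbf q(y,o)=y^2+\norm(o)$. The theta series of a Schwartz function $\phi_9$ on $\Lambda\otimes\Q_S$ is $\sum_{v\in\Lambda[1/S]}\phi_9(v)q^{\mathbf q(v)}$. We use the same term for other lattices.

\begin{lemma}\label{lem:boundary}
Suppose $2\in S$. Let $\phi_9$ be an $\cO$-valued $\Z_S^\times$-invariant Schwartz function on $\Lambda\otimes\Q_S$, with theta series $\sum c(m)q^m$. There is a test function $\phi$ at $S$ with
\[
\vartheta(\phi)=\Big[G_4^S(1,1),\ \sum_{m\text{ prime to }S}\ \sum_{d\mid m}d^3c(m^2/d^2)\,q^m\Big]_n ,
\]
where the bracket is formed with weights $4$ and $8$.
\end{lemma}
\begin{proof}
The restriction of Kim's form to the matrices $\mathrm{diag}(z_1,Z')$ has level one and weight $4$ in $z_1$. So it is $E_4(z_1)$ times a function of $Z'$. Thus, for $a\geq1$ and $T'\in\mathrm{Her}_2(\oct_\Z)$ positive semi-definite of rank one,
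\begin{equation}\label{eq:split}
\sum_{T=(a,*,T')\in\jord_\Z\cap\Omega^+}\sigma_3(c_{\jord_\Z}(T))=240\,\sigma_3(a)\,\sigma_3(c_{\jord_\Z}(T')).
\end{equation}
If $T'$ has diagonal entries $b_1,b_2$ and off-diagonal entry $o$, put $m=b_1+b_2$ and $v=(b_1-b_2,2o)$. The rank one condition becomes $\mathbf q(v)=m^2$. Let $\phi'(T')=1_{\Z_S^\times}(m)\phi_9(v)$ on this cone.

The group $\mathbf{Spin}_{1,9}\subset\mathbf E_6$ preserves $\Omega$ and $a$, and acts on $T'$ by its vector representation. It is transitive on the non-zero isotropic vectors over $\Q_p$, and it satisfies strong approximation. So $\phi'$ is a finite sum of $\Z_S^\times$-invariant functions $\phi'_i$, where some $g_i\in\mathbf{Spin}_{1,9}(\Z[1/S])$ moves the support of $\phi_i'$ into the primitive vectors of $\mathrm{Her}_2(\oct_\Z)\otimes\Z_S$. Put
\[
\phi(T)=\tfrac1{240}\,1_{\Z_S^\times}(a)\sum_i\phi_i'(T')\,1_{\jord_\Z\otimes\Z_S}(g_iT).
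\]
Apply \eqref{eq:split} to $g_iT$. For $a$ prime to $S$, the sum of $\phi(T)\sigma_3(c^S(T))$ over the $T$ with given $a$ and $T'$ is $\sigma_3(a)\phi'(T')\sigma_3(c^S(T'))$. Summing over $T'$ of trace $m$ prime to $S$ gives $\sigma_3(a)\sum_{d\mid m}d^3c(m^2/d^2)$, because $\phi_9(dv)=\phi_9(v)$. Now compare \eqref{eq:zonal} with the definition of the bracket.
\end{proof}

\section{Local theta correspondence modulo \texorpdfstring{$\ell$}{l}}\label{sec:local}
\subsection{Statement}
In this section $p$ is a prime and $[m]=(p^m-1)/(p-1)$. We write $\Omega$ for $\Omega(\Q_p)$, and $\Omega^0$ for its trace zero part. A point $x$ of the building of $\grpF(\Q_p)$ defines a valuation $v_x$ on $\jord_\Q\otimes\Q_p$. In an apartment it is given on weight components by $v_x(\sum T_\mu)=\min(v_0(T_\mu)+\langle\mu,x\rangle)$.

If $x$ is hyperspecial, then $J_x=\{v_x\geq0\}$ is an Albert $\Z_p$-lattice. Let $\Phi_x$ be the function on $\Omega$ equal to $\sigma_3(p^{v_x})$ on $J_x$ and to $0$ elsewhere. Let $\mathcal C_p$ be the $\cO$-span of the test functions at $p$ and of all dilates of the $\Phi_x$.

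\begin{prop}\label{prop:descent}
Assume that $\ell\nmid p(p^6-1)(p^8-1)$, and let $X\in\F^\times\smallsetminus\{\pm p^5,p^8\}$. Let $D:\mathcal C_p\to\F$ be an $\cO$-linear map such that:
\begin{enumerate}
\item $D(\Phi_x)=0$ for every hyperspecial $x$;
\item $D(\phi(p\,\cdot))=XD(\phi)$ for every $\phi$;
\item $D(\phi)=0$ if $\phi$ has compact support and vanishes on $\Omega^0$.
\end{enumerate}
Then $D=0$.
\end{prop}

The excluded values of $X$ are reducibility points of the degenerate principal series that appear as local theta lifts in \cite{KS}.

\subsection{The geometry of an edge}
Take the short roots to be $\pm e_i$ and $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$. By an \emph{edge} we mean a conjugate $(x,y)$ of the pair of adjacent vertices $(0,e_1)$. Here $x$ is hyperspecial and $y$ has type $\mathrm B_4$. For $T\in\Omega$ put
\[w=v_y(T)-v_x(T)\in\{1,\tfrac12,0,-\tfrac12,-1\}.\]
The edge and the vertex at infinity defined by $T$ lie in a common apartment of $\mathbf E_6$, and of $\grpF$ if $T\in\Omega^0$. So it is enough to check the following two descriptions of $w$ on weight vectors.

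\emph{Seen from $y$.} The reductive quotient of $\mathbf E_6$ at $y$ has type $\mathrm D_5$. The graded pieces of $v_y$ in degrees $0$ and $\frac12$ are its representations $\mathbf 1\oplus\mathbf{10}$ and $\mathbf{16}$. Let $\cQ^+$ be the quadric in $\mathbb P(\mathbf{10})$ over $\F_p$, and $\cQ$ its section by the trace zero hyperplane. The $[8]$ points of $\cQ$ are the hyperspecial neighbours $x$ of $y$. The leading term $T_y$ of $T$ is of one of three kinds.
\begin{itemize}
\item It lies in $\mathbf 1$. Then $w=0$.
\item It is a point $u\in\cQ^+$. Then $w=-1$ if $u=x$, $w=0$ if $u\perp x$ and $u\ne x$, and $w=1$ otherwise.
\item It is a pure spinor, that is, a maximal linear subspace $s$ of $\cQ$, with $[4]$ points. Then $w=-\frac12$ if $x\in s$, and $w=\frac12$ otherwise.
\end{itemize}
For $T\in\Omega^0$, only points of $\cQ$ and spinors occur.

\emph{Seen from $x$.} The neighbours $y$ of $x$ of type $\mathrm B_4$ are the points of the variety $\mathbb P\Omega^0$ over $\F_p$. In an apartment they are the short roots, and two are collinear when their inner product is $\frac12$. For $T\in\Omega^0$, the number $w$ is the relative position, that is the inner product, of $y$ and the reduction $T_x$.

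There are $\nu=(p^3+1)[4]$ lines through $y$. Fix a point $\mu$ in position $w'$ from $y$. The number of points $y'\neq y$ collinear with $y$ and in position $w$ from $\mu$ is:
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
w'\backslash w&1&\frac12&0&-\frac12&-1\\\hline
1&0&p\nu&0&0&0\\
\frac12&1&p-1+p^2[3]&p^4[3]&p^7&0\\
0&0&[4]&p^4-1&p^4[4]&0\\
-\frac12&0&1&p[3]&p^4-1+p^4[3]&p^7\\
-1&0&0&0&\nu&(p-1)\nu
\end{array}
\end{equation}
This is the usual count by the Bruhat decomposition. Take $y=e_1$ and $\mu$ a short root. The lines through $y$ fall into eight Schubert cells, indexed by the short roots $\mu'$ with $\langle\mu',e_1\rangle=\frac12$. In decreasing order of $w''=\langle\mu',\mu\rangle$ the cells have sizes $1,p,p^2,p^3,p^3,p^4,p^5,p^6$. Consider the $p$ points other than $y$ on a line of the cell $\mu'$. If $w''\leq w'$, they all have position $w''$. Otherwise one has position $w''$ and the others have position $w'$.

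\subsection{Proof of Proposition \ref{prop:descent}}
By conditions 2 and 3, $D$ defines a measure on the $\Z_p^\times$-stable compact open subsets of $\Omega^0$, with $D(pU)=X^{-1}D(U)$. For an edge $(x,y)$ put $d_w=D(v_x=0,\ v_y=w)$. For fixed $y$, define functions on $\cQ$ by
\[a(x)=D(v_y=0,\ T_y=x),\qquad b(x)=D(v_y=\tfrac12,\ x\in T_y).\]
Put $a_*=D(v_y=0)$, $b_*=D(v_y=\frac12)$ and $Aa(x)=\sum_{u\perp x}a(u)$, where $u=x$ is included. Then
\begin{equation}\label{eq:d}
d_1=X^{-1}(a_*-Aa),\quad d_{1/2}=b_*-b,\quad d_0=Aa-a,\quad d_{-1/2}=Xb,\quad d_{-1}=Xa.
\end{equation}
We write $g\sim g'$ if $g-g'$ is constant on $\cQ$.

\emph{Step 1: two relations at $y$.} The set $x^\perp\cap\cQ$ has $[7]$ points, and two distinct such sets share $[6]$ points. So $A^2=p^6$ on functions of sum zero. Let $c_0:\cQ\to\Z$ have sum zero, and put $c=(A-p^3)c_0$. Then $c$ has sum zero and $Ac=-p^3c$.

The sum of $c$ over a maximal subspace $s$ is zero, because $|x^\perp\cap s|-p^31_s(x)=[3]$ for every $x$. The sum of $c$ over $u^\perp\cap\cQ$ is also zero for $u\in\cQ^+\smallsetminus\cQ$, because the maximal subspaces of $\cQ^+$ through $u$ cover this set uniformly.

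Hence $\sum_xc(x)\Phi_x(T)=0$ unless $T_y$ is a point $u\in\cQ$. In that case, with $j=v_y(T)$, the sum is
\[p^{3j}1_{j\geq0}\,Ac(u)+p^{3j+3}1_{j\geq-1}\,c(u)=1_{j=-1}\,c(u).\]
So this function has compact support, and condition 1 gives $\sum_uc(u)a(u)=0$. As $c_0$ is arbitrary, $Aa\sim p^3a$.

Next, $D$ kills $1_{J_x}=\Phi_x-p^3\Phi_x(p^{-1}\cdot)$, and a difference $1_{J_x}-1_{J_{x'}}$ has compact support. The layers $v_y=0,-\frac12,-1$ of $J_x\cap\Omega^0$ have measures $Aa(x)$, $Xb(x)$, $Xa(x)$, and the other layers do not depend on $x$. Altogether,
\begin{equation}\label{eq:rel}
Aa\sim p^3a,\qquad b\sim-(1+p^3X^{-1})\,a.
\end{equation}
Summing over $\cQ$ shows that $Aa-p^3a=[3]a_*/[4]$. By \eqref{eq:d}, every edge therefore satisfies
\begin{equation}\label{eq:R1}
p^3d_0=[3]\,(Xd_1+p^4X^{-1}d_{-1}).
\end{equation}

\emph{Step 2: $a$ and $b$ are constant.} Let $\mathrm Cd_w$ be the sum of $d_w(x,y')$ over the $y'\neq y$ collinear with $y$. It is the combination of the $d_{w'}$ given by column $w$ of \eqref{eq:table}. Apply $\mathrm C-(p^4-1)$ to \eqref{eq:R1} and divide by $[3]$. This gives
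\[
(p^4-1)(Xd_1-p^7X^{-1}d_{-1})+(p^7-X)(d_{1/2}-p^4X^{-1}d_{-1/2})=0 .
\]
Substituting \eqref{eq:d} and \eqref{eq:rel} yields $(p^4+1)X^{-1}(p^{10}-X^2)\,a\sim0$. So $a$ and $b$ are constant on $\cQ$, with values that may depend on $y$. Then $a_*=[8]a$ and $b_*=(p^4+1)b$, so
\begin{equation}\label{eq:const}
(d_1,d_{1/2},d_0,d_{-1/2},d_{-1})=(p^7X^{-1}a,\ p^4b,\ p[6]a,\ Xb,\ Xa).
\end{equation}

\emph{Step 3: $a=b=0$.} By \eqref{eq:const}, all edges satisfy $X^2d_1=p^7d_{-1}$ and $Xd_{1/2}=p^4d_{-1/2}$. Apply $\mathrm C$ to both relations and use \eqref{eq:const} again:
\begin{gather*}
(X-p^{10})\,b=p^3(p-1)\nu\,a,\\
\big(Xp[3]-Xp^4-p^9[3]+p^8\big)\nu\,a+\big(X^2-p^5[3](p^3-1)X-p^{15}\big)\,b=0 .
\end{gather*}
Eliminating $\nu a$ gives $p(p+1)(X-p^8)(X-p^{11})\,b=0$. If $X\neq p^{11}$, then $b=a=0$.

If $X=p^{11}$, then $b=p^{-7}\nu a$, and
\[0=D(1_{J_x}-1_{pJ_x})=\sum_wd_w=p^{-4}(p^4+1)[12]\,a.\]
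Here $[12]\neq0$, for otherwise $p^6=-1$ and $X=-p^5$. So again $a=b=0$.

\emph{Step 4.} We now know that $D(v_x=j,\ T_x=y)=0$ for every edge and every $j$. Fix a hyperspecial vertex $x_0$ and an integer $m\geq0$. The ray from $x_0$ towards any $T\in\Omega^0$ contains an edge $(x,y)$, pointing outwards, with $x$ at distance $2m$. The sets $\{T_x=y\}$ for these edges partition $\Omega^0/\Q_p^\times$, and $v_x-v_{x_0}$ is constant on each of them. These partitions become arbitrarily fine as $m$ grows. So $D$ kills every test function, and $D=0$.\qed

\section{Modular symbols and Rankin--Selberg integrals}\label{sec:symbols}
In this section $k$ is any even integer with $2<k<\ell$.

\subsection{Parabolic cohomology}
Let $\VV$ be the dual of the module of polynomials in $z$ of degree at most $k-2$ over $\cO$. Then $\VV_\F$ is a non-trivial irreducible representation of $\SL_2(\F_\ell)$. Put $H=H^1_{\mathrm{par}}(\Gamma_0(M),\VV)=H^+\oplus H^-$, where the signs refer to $z\mapsto-\overline z$. This module is free. Poincar\'e duality twisted by $W_M$ is a perfect pairing $\{\,,\}$ between $H^+$ and $H^-$, for which $\TT$ is self-adjoint \cite[\S3]{Hida81}.

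\begin{prop}\label{prop:FJ}
An element $t\in\TT_\F$ has rank $\dim t\TT_\F$ on each of $H_\F^+$ and $H_\F^-$.
\end{prop}
\begin{proof}
This is the argument of \cite[Theorem 5.2]{Edix06}. Since $\partial$ is injective in weight $k<\ell$, the algebra $\TT_\F$ is spanned by the $\rT_m$ with $\ell\nmid m$. By the crystalline comparison theorem (\cite{FJ}, see also \cite[\S1]{DFG}), $H_\F$ corresponds to a Fontaine--Laffaille module whose two graded pieces are $\rS_k(M,\F)=\TT_\F^\vee$ and $\TT_\F$, compatibly with these operators. For $\Gamma_0(M)$ one adds a level $4$ structure and takes invariants under a group of order prime to $\ell$. The Fontaine--Laffaille functor is exact and preserves lengths, and morphisms are strict. So $t$ has rank $2\dim t\TT_\F$ on $H_\F$. Its ranks on $H_\F^+$ and $H^-_\F$ agree by duality.
\end{proof}

For a non-trivial character $\psi$ modulo $L$ and $2\leq j\leq k-1$, put
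\[\bx_{\psi,j}=\sum_{u\bmod L}\psi(u)\,\{u/L,\infty\}\otimes(z-u/L)^{j-1}.\]
This modular symbol has zero boundary and sign $\psi(-1)(-1)^{j-1}$. It defines a linear form on $H$, and hence an element of $H$. For a cusp form $g$,
\begin{equation}\label{eq:mellin}
\int_{\bx_{\psi,j}}g\doteq\pi^{-j}\sum_{m\geq1}a_m(g)\widehat\psi(m)m^{-s}\Big|_{s=j}.
\end{equation}

Let $\mathbb H$ be the direct limit of the $H^1(\Gamma,\VV_\F)$ over the congruence subgroups $\Gamma$ of level prime to $\ell$. Since $\VV_\F^\Gamma=0$, inflation--restriction gives $\mathbb H^\Gamma=H^1(\Gamma,\VV_\F)$. For $p\neq\ell$ the group $\SL_2(\Q_p)$ acts smoothly on $\mathbb H$. Let $\mathrm n(u)$ be the translation $z\mapsto z+u$, and put $e_p=p^{-1}\sum_{u\bmod p}\mathrm n(u/p)$. The next lemma is a form of Ihara's lemma.

\begin{lemma}\label{lem:ihara}
Let $\varphi\in\mathbb H$ be a non-zero parabolic class.
\begin{enumerate}
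\item Its restriction to a congruence subgroup of any level is non-zero.
\item Suppose that $\varphi\in H_\F$ is an eigenvector of $\rU_p$ for all $p\mid M$. Then $\prod_{p\in S}(1-e_p)\varphi\neq0$ for every finite set $S$ of primes different from $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi$ be defined on $\Gamma(L)$, with $L\geq3$. On $\Gamma(L\ell)$ it is a homomorphism that kills the parabolic elements. If it also kills a congruence subgroup, it is zero by Wohlfahrt's theorem \cite{Wohl}. Then $\varphi$ is inflated from $\SL_2(\F_\ell)$. It is trivial on the Sylow subgroup generated by $\mathrm n(L)$, so it is zero. This proves 1.

It follows that $\varphi$ is not fixed by $\SL_2(\Q_p)$. Otherwise, by the Mayer--Vietoris sequence of the tree, it would extend to a congruence subgroup of $\SL_2(\Z[1/p])$. It would then vanish on a congruence subgroup by \cite{Serre}.

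For 2, argue by induction on $S$. Let $\varphi'\neq0$ be a partial product, and suppose that $e_p\varphi'=\varphi'$ for a further prime $p$. If $p\nmid M$, then $\varphi'$ is fixed by $\SL_2(\Z_p)$ and $\mathrm n(1/p)$, which generate $\SL_2(\Q_p)$. If $p\mid M$, then $e_p=\rV_p\rU_p$ shows that $\varphi'$ is a multiple of $\rV_p^i\varphi'$ for every $i$. So $\varphi'$ is fixed by $\mathrm n(\Q_p)$, and by smoothness by $\SL_2(\Q_p)$. Both cases are impossible.
\end{proof}

\subsection{Simultaneous non-vanishing of twists}
Non-vanishing of twisted $\rL$-values modulo $\ell$ by modular symbols goes back to Ash and Stevens \cite{AS}. Generation of the homology of $X_0(N)$ by symbols with one large prime power denominator is proved in \cite[Theorem 4.9]{Cusp}. We need a variant with coefficients and level at $2$, and we prove it directly. The next lemma follows the idea of Vsemirnov's factorization of $\SL_2(\Z[1/p])$ \cite{Vse}, with the counting argument of Gupta and Murty \cite{GM}.

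\begin{lemma}\label{lem:orbit}
Let $Q=2^hQ_0$, with $h\geq2$ and $Q_0\geq3$ odd. For $i=1,2$, let $a_i,c_i$ be integers with $\gcd(a_i,Qc_i)=1$ and $c_i\equiv2^h\pmod Q$. For arbitrarily large $r$, both pairs $(a_i,c_i)$ can be brought to the form $(*,2^r)$ by the moves $(a,c)\mapsto(a\pm Qc,c)$ and $(a,c)\mapsto(a,c\pm Qa)$.
\end{lemma}
\begin{proof}
Choose ten distinct primes $|g_{ij}|$, for $i=1,2$ and $0\leq j\leq4$, such that
\[g_{i0}>0,\quad g_{i0}\equiv a_i\pmod{2^hQ},\qquad g_{ij}<0,\quad g_{ij}\equiv1\pmod{2^hQ}\quad(j\geq1).\]
Let $\Sigma$ consist of these primes and the prime divisors of $Q_0$. The closure of $2^\Z$ in $\Z_\Sigma^\times$ is open. So it contains all elements congruent to $1$ modulo some multiple $Q_1$ of $Q_0$ whose set of prime divisors is $\Sigma$. By Dirichlet's theorem and the first move, we may assume that $a_i$ is a prime not dividing $2Q_1(2^{-h}c_i+1)$. This does not change $a_i$ modulo $2^hQ$.

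Consider the primes $p\leq Y$ with
\[p\equiv-1\pmod{16Q_1},\qquad p\equiv-2^{-h}c_i\pmod{a_i}.\]
In this progression $(p-1)/2$ is prime to the modulus. By \cite[Lemma 1]{HB}, there are $\gg Y/\log^2Y$ such primes for which every prime factor of $(p-1)/2$ is at least $((p-1)/2)^{1/4}$.

By quadratic reciprocity $g_{i1}$ is a non-residue modulo $p$. So if $g_{i1},\dots,g_{i4}$ do not generate $\F_p^\times$, they generate a subgroup of odd index, hence of order $O(Y^{3/4})$. By the pigeonhole principle $p$ then divides the numerator of some $\prod_{j\geq1}g_{ij}^{n_j}-1$, with $0<\max|n_j|=O(Y^{3/16})$. There are only $O(Y^{15/16})$ such primes. Hence we can choose $p_i\notin\Sigma$ in the progression so that $g_{i1},\dots,g_{i4}$ generate $\F_{p_i}^\times$.

The second move takes $(a_i,c_i)$ to $(a_i,-2^hp_i)$. The first takes this to $(s_i,-2^hp_i)$, where $s_i=g_{i0}\prod_{j\geq1}g_{ij}^{n_j}$ with suitable $n_j\geq0$. The numbers $Q_0,s_1,s_2$ are pairwise coprime, and $-p_i\equiv1\pmod{Q_1}$. So there are arbitrarily large $r$ with $2^{r-h}\equiv-p_i\pmod{Q_0s_i}$ for both $i$. The second move now gives $(s_i,2^r)$.
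\end{proof}

\begin{prop}\label{prop:NV}
Let $\epsilon$ be a primitive character of odd conductor $C$, and let $s=\pm1$. For $i=1,2$, let $2\leq j_i\leq k-1$, and let $\varphi_i\in H_\F$ be a non-zero class of sign $s(-1)^{j_i-1}$ which is an eigenvector of $\rU_p$ for all $p\mid M$. There are primitive characters $\xi$ of arbitrarily large $2$-power conductor such that $\epsilon\xi(-1)=s$ and $\varphi_i(\bx_{\epsilon\xi,j_i})\neq0$ for both $i$.
\end{prop}
\begin{proof}
We omit the index $i$ for now. Lift $\varphi$ to a $\VV_\F$-valued modular symbol $\widetilde\varphi$ of the same sign, and put $\Psi=\sum_u\epsilon(u)\,\widetilde\varphi|\mathrm n(u/C)$. Write $\Psi(y)$ for its value on $\{y,\infty\}\otimes(z-y)^{j-1}$. If $\xi$ has conductor $2^r$ and $\epsilon\xi(-1)=s$, then
\[\varphi(\bx_{\epsilon\xi,j})\doteq\sum_{u\bmod 2^r}\xi(u)\Psi(u/2^r),\qquad\Psi(-y)=\xi(-1)\Psi(y).\]
Let $\F_0\ni\sqrt{-1}$ be a finite field over which both symbols $\Psi$ are defined. Let $2^m$ exactly divide $|\F_0^\times|$, and fix $\zeta\in\F_0$ of order $2^m$. For $r\geq2m$ we take $\xi$ with $\xi(1+2^{r-m})=\zeta$. For odd $a$ put
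\[\Psi^{a}=\sum_{v\bmod2^m}\zeta^v\,\Psi|\mathrm n(av/2^m).\]
The trace of $\xi(u)$ from $\F_0(\xi)$ to $\F_0$ vanishes unless $u\equiv\pm1\pmod{2^{r-m}}$. So the trace of $\xi(a)^{-1}\sum_u\xi(u)\Psi(u/2^r)$ is a power of $2$ times $\Psi^a(a/2^r)$. It suffices to make $\Psi^a(a/2^r)$ non-zero for one odd $a$.

We have $\sum_{a\bmod 2^m,\ a\text{ odd}}\Psi^a=2^m(1-e_2)\Psi$. Twisting this by $\overline\epsilon$ gives a unit multiple of $\prod_{p\mid2C}(1-e_p)\widetilde\varphi$. By Lemma \ref{lem:ihara}, some $\Psi^{a_0}$ has a non-zero class.

Choose $Q'$ prime to $\ell$ such that the symbols $\Psi^{a_0}$ for both $i$ are $\Gamma(Q')$-invariant and $2^m\mid Q'$. Write $Q=Q'\ell=2^hQ_0$ with $Q_0$ odd. We may take $a_0$ prime to $Q$. For a primitive vector $(a,c)$, let $I(a,c)$ be the value of $\Psi^{a_0}$ on $\{a/c,\infty\}\otimes(cz-a)^{j-1}$. For $\gamma\in\Gamma(Q)$,
\[I(\gamma(a,c))-I(a,c)=\delta(\gamma)\big((cz-a)^{j-1}\big),\]
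where $\delta:\Gamma(Q)\to\VV_\F$ is the homomorphism attached to $\Psi^{a_0}$.

The map $\delta$ kills parabolic elements, so $I$ is invariant under the moves of Lemma \ref{lem:orbit}. By Lemma \ref{lem:ihara}, $\delta\neq0$. Its image is stable under $\Gamma(Q')$, so it spans $\VV_\F$. Hence $I$ is non-zero at some vector in the $\Gamma(Q)$-orbit of $(a_0,2^h)$. Apply Lemma \ref{lem:orbit} to the two vectors obtained for $i=1,2$. For a common large $r$ and for each $i$, it gives $a\equiv a_0\pmod Q$ with $\Psi^a(a/2^r)\doteq I(a,2^r)\neq0$.
\end{proof}

\subsection{Rankin--Selberg integral}\label{sec:RS}
We use stabilizations as in Hida's $p$-adic Rankin method \cite{Hida85}. Let $R$ be squarefree and prime to $M\ell$. Let $\lambda=a_1\circ t$ be a linear form on $\rS_k(M,\F)$ such that, for $p\mid R$,
\[\lambda\circ\rT_p=(\beta_p+\beta_p')\lambda,\qquad\beta_p\beta_p'=p^{k-1}.\]
Define a linear form on $\rS_k(MR,\F)$ by
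\[\lambda_\beta=\lambda\circ\tr\circ\prod_{p\mid R}(\rU_p-\beta_p').\]
The identity $\tr\circ(\rU_p^2+p^{k-1})=\rT_p\circ\tr\circ\rU_p$ shows that $\lambda_\beta\circ\rU_p=\beta_p\lambda_\beta$. For $g$ of level $M$, the trace of $\rU_pg$ from level $Mp$ is $p\rT_pg$. So the restriction of $\lambda_\beta$ to level $M$ is a scalar multiple of $\lambda$.

\begin{prop}\label{prop:RS}
Write $k=k_1+k_2+2n$, with $k_1,k_2\geq2$ even. Put $j_1=k_2+n$ and $j_2=k-1-n$, and let $S$ be the set of prime divisors of $MR$. Let $\psi_1,\psi_2$ be non-trivial primitive characters whose conductors $C_1,C_2$ are multiples of $M$ with the same prime divisors, all in $S$. Assume that $\psi=(\psi_1\psi_2)^{-1}$ is even and non-trivial. Let $R'$ be the product of the primes of $S$ not dividing $C_1$, and put $L_i=C_iR'$. Then
\[F=\rU_{L_1L_2/MR}\big[G^S_{k_1}(\psi_1,\psi_2),G^S_{k_2}(\psi,1)\big]_n\]
lies in $\rS_k(MR,\cO)$, and
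\[
\lambda_\beta(F)\doteq\{t\bx_{\psi_1,j_1},\bx_{\psi_2,j_2}\}\prod_{p\mid R'}\prod_{i=1,2}\big(1-\overline\psi_i(p)\beta_pp^{1-j_i}\big)\big(1-\overline\psi_i(p)\beta'_pp^{-j_i}\big).
\]
\end{prop}
\begin{proof}
Put $L=L_1L_2$. Every prime of $S$ divides $L/MR$, and the exponents of the first Eisenstein series are prime to $S$. So $F$ is unchanged if we replace the second series by $G_{k_2}(\psi)$, with $\psi$ taken modulo $L$. Call the resulting bracket $F_0$. By (E1) and (E2), one of its two arguments vanishes at each cusp. So $F_0$ is a cusp form of level $L$, and $F$ is a cusp form of level $MR$.

Consider the bilinear pairing
\[(g,h)_L=\int_{\Gamma_0(L)\backslash\mathcal H}g(z)\,(h|W_L)(-\overline z)\,y^{k-2}dx\,dy .\]
All Hecke operators are self-adjoint for it. Up to units, $\rU_{L/MR}$ is the transpose of the inclusion of level $MR$ in level $L$, and $\tr$ is the transpose of $\rV_R$.

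Let $\mathbf f=\sum\rT_mq^m$ be the universal eigenform of level $M$, with coefficients in $\TT$. Let $\widetilde\TT$ be the free $\TT$-algebra obtained by adjoining, for each $p\mid R$, a root $\mathbf b_p$ of $Y^2-\rT_pY+p^{k-1}$. Put $\mathbf b_p'=\rT_p-\mathbf b_p$ and
\[\widetilde{\mathbf f}=\prod_{p\mid R}(1-\mathbf b'_p\rV_p)\mathbf f=\prod_{p\mid R}(\rU_p-\mathbf b_p')\rV_R\mathbf f.\]
This is a normalized eigenform of level $MR$. Its coefficients $\mathbf a(m)$ are completely multiplicative at the primes of $S$.

View $\psi_i$ modulo $L_i$. Unfold the Eisenstein series of (E1), as in \cite[Theorem 2]{Shi76} and \cite[Proposition 6]{Zagier}, and use (E2). With all series taken by analytic continuation,
\begin{align*}
(\widetilde{\mathbf f},F_0)_L&\doteq\pi^{1-k-k_2}\,\rL(k_2,\psi)\sum_{a,b}\mathbf a(ab)\,\widehat\psi_2(a)\widehat\psi_1(b)\,b^{k_1-1}(ab)^{-j_2}\\
&=\prod_{i=1,2}\pi^{-j_i}\sum_m\mathbf a(m)\widehat\psi_i(m)m^{-j_i}.
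\end{align*}
The second line is Rankin's Euler product identity. At $p\mid R'$, the function $\widehat\psi_i$ contains a Ramanujan sum, equal to $-1$ on units and to $p-1$ on multiples of $p$. Summing the geometric series at these primes and using \eqref{eq:mellin}, we get
\begin{equation}\label{eq:RS1}
\Big(\mathbf f,\ \tr\prod_{p\mid R}(\rU_p-\mathbf b_p')F\Big)_M\doteq\mathcal E\int_{\bx_1}\mathbf f\int_{\bx_2}\mathbf f .
\end{equation}
Here $\bx_i=\bx_{\psi_i,j_i}$ is formed with the primitive character. The factor $\mathcal E\in\widetilde\TT$ is the product in the statement, with $\mathbf b_p,\mathbf b'_p$ in place of $\beta_p,\beta'_p$.

The map $g\mapsto(\mathbf f,g)_M$ is a $\TT$-linear isomorphism $\rS_k(M,\C)\to\TT_\C$, and $(h,g)_M=a_1\big((\mathbf f,g)_M\,h\big)$. Let $g_i$ correspond to $\int_{\bx_i}\mathbf f$. The symbols $\bx_1,\bx_2$ have opposite signs. The Eichler--Shimura isomorphism identifies the cup product with the Petersson product up to a power of $2i$ and a sign. Hence $\{\rT_m\bx_1,\bx_2\}\doteq(\rT_mg_1,g_2)_M$, with a unit independent of $m$. So the integral cusp form
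\[F_1=\sum_m\{\rT_m\bx_1,\bx_2\}q^m\]
is a unit times $(\int_{\bx_2}\mathbf f)\,g_1$, and $(\mathbf f,F_1)_M\doteq\int_{\bx_1}\mathbf f\int_{\bx_2}\mathbf f$.

Comparing with \eqref{eq:RS1} gives $\tr\prod(\rU_p-\mathbf b_p')F\doteq\mathcal E\otimes F_1$ in $\widetilde\TT\otimes_\TT\rS_k(M,\cO)$. Extend $\lambda$ to this module by $\mathbf b_p\mapsto\beta_p$. Since $\lambda(F_1)=\{t\bx_1,\bx_2\}$, the formula follows.
\end{proof}

\section{Classical theta series modulo \texorpdfstring{$\ell$}{l}}\label{sec:classical}
\subsection{Four variables}
\begin{lemma}\label{lem:quat}
Let $\psi_1,\psi_2$ be characters, and let $\psi$ be the primitive character attached to $\psi_1/\psi_2$. Assume that $\psi$ is even of conductor $L\geq5$, and that $B_{2,\overline\psi}$ is a unit. Let $p\neq2,\ell$ be a prime with $\psi(p)\equiv p^2$. Let $S\not\ni\ell$ contain $2$, $p$ and the primes ramified in $\psi_1$ or $\psi_2$. Let $\cO_B$ be a maximal order of the quaternion algebra $B$ ramified at $p$ and $\infty$.

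Then $G_2^S(\psi_1,\psi_2)$ modulo $\fl$ is the theta series on $\cO_B[1/S]$ of a Schwartz function $\phi:B\otimes\Q_S\to\F$ with $\phi(ub)=\psi_1\psi_2(u)\phi(b)$ for $u\in\Z_S^\times$.
\end{lemma}
\begin{proof}
Put $G=G_2(\psi)$. The form $G'=G-\psi(p)\rV_pG$ is the same series for $\psi$ taken modulo $Lp$. By (E1), $G$ has a unit constant term, while all constant terms of $G'$ lie in $\fl$. So $G'$ is congruent to a cusp form $g$ on $\Gamma_1(L)\cap\Gamma_0(p)$. We take $g$ in the localization at the Hecke eigenvalues of $G$ away from $Lp$.

This localization contains a form that is new at $p$. Otherwise $g=g_1+\rV_pg_2$, with cusp forms $g_1,g_2$ of level $L$. The map $(h_1,h_2)\mapsto h_1+\rV_ph_2$ is injective on forms of weight $2$ and level $L$ over $\F$. Indeed, such a form that is a series in $q^p$ is fixed by $\SL_2(\Q_p)$, so its expansion is constant, and it is zero because $\ell>3$. So $g_1,g_2$ are integral and $G\equiv g_1$, a contradiction.

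Twist this new form by $\psi_2$, transfer it to $B^\times$ by Jacquet--Langlands, and reduce modulo $\fl$. We get a non-zero smooth function $\varphi:B^\times\backslash(B\otimes\A_f)^\times\to\F$, unramified outside $S$. It satisfies $\rT_m\varphi=a(m)\varphi$ for $m$ prime to $S$, where $a(m)$ is the coefficient of $G_2^S(\psi_1,\psi_2)$. The group $\Z_S^\times$ acts on it by $(\psi_1\psi_2)^{-1}$.

Write $B_S=B\otimes\Q_S$, and use the superscript $1$ for elements of norm one. By strong approximation, $\varphi$ is non-zero on $B_S^\times$. Fix $g_0\in B_S^\times$ of norm $m_0\in\Z_S^\times$. After replacing $\varphi$ by a right translate, we have $\varphi(g_0)\neq0$. Let $U\subset B_S^\times$ be a small principal congruence subgroup. We require that $U$ fixes $\varphi$, that its norms are squares, and that $\Gamma=\cO_B[1/S]^1$ acts freely on $B_S^1/U^1$. Let the $h_i$ represent the finitely many orbits. Let $\phi_0$ be $1/\varphi$ on $g_0U\Z_S^\times$ and $0$ elsewhere, and put $\phi(b)=\sum_i\varphi(h_i)\phi_0(bh_i)$.

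The theta series of $\phi$ involves only integers $m$ prime to $S$. By strong approximation, the elements of norm $m$ in $\cO_B[1/S]$, taken modulo $\Gamma$, represent the cosets defining $\rT_m$. Unfolding shows that the coefficient of $q^m$ is
\[\sum_{\substack{g\in B_S^\times/U^1\\ \norm(g)=m}}\phi_0(g)\,(\rT_m\varphi)(g)=[(U\Z_S^\times)^1:U^1]\;a(m)\,1_{m_0\Z_S^{\times2}}(m).\]
The index has all its prime factors in $S$, so it is invertible. Divide by it and sum over the square classes $m_0$.
\end{proof}

\subsection{Eight and nine variables}\label{sec:good}
We need control of the primes at which theta series ramify. Fix the following data:
\begin{itemize}
\item an element $\tau_0$ of the inertia group at $\ell$, such that $\kappa=\omega(\tau_0)$ satisfies $\kappa^4\neq1$;
\item a prime $p_0\equiv1\pmod{2(\ell-1)}$, and an element $\tau_1$ of the inertia group at $p_0$ whose image in $\Z_{p_0}^\times$ has order $p_0-1$;
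\item a finite Galois extension $K/\Q$ containing the $\ell$-th roots of unity.
\end{itemize}
Put $\tau=\tau_0\tau_1$. For a character $\psi$ of conductor prime to $\ell$, the value $\psi(\tau)$ depends only on the tame part of $\psi$ at $p_0$. It can be any $(p_0-1)$-th root of unity. Call a prime \emph{good} if it is unramified in $K$ and its Frobenius class contains $\tau|_K$. Good primes are congruent to $\kappa$ modulo $\ell$.

Let $M$ be a multiple of $2p_0$. Call a finite set $S$ \emph{admissible} if it consists of the prime divisors of $M$ and of good primes. Let $\Theta_8$ be the space of theta series on $\oct_\Z[1/S]$ of $\Z_S^\times$-invariant $\F$-valued Schwartz functions, as $S$ runs over the admissible sets.

\begin{prop}\label{prop:basis}
We have $\rS_4(M,\F)\subset\Theta_8$.
\end{prop}
\begin{proof}
If $p$ is good or divides $M$, then $\Theta_8$ is stable under $\rU_p$ and $\rV_p$, because multiplication by an integral octonion of norm $p$ is a similitude. For good $p$, the group $\SL_2(\Z_p)$ has pro-order prime to $\ell$. So we can average over it in the Weil representation, and $\tr$ maps $\Theta_8\cap\rS_4(Mp,\F)$ into $\Theta_8$.

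Suppose the proposition is false. Then some non-zero $\lambda=a_1\circ t$ kills $\Theta_8\cap\rS_4(M,\F)$. We may take $\lambda$ to be an eigenvector of $\rU_p$ for $p\mid M$ and of $\rT_p$ for good $p$. Let $\overline\rho$ be the Galois representation of a maximal ideal in the support of $t$, and let $\beta$ be an eigenvalue of $\overline\rho(\tau)$. Since $\kappa^4\neq1$, there is a sign $e$ with $e\beta\notin\{1,\kappa,\kappa^2\}$.

By Proposition \ref{prop:FJ}, $tH_\F\neq0$. Apply Proposition \ref{prop:NV} first to a class of one sign in $tH_\F$, and then to $t\bx_{\psi_1,2}$. We obtain primitive characters $\psi_1,\psi_2$, whose conductors are multiples of $M$ with the same prime divisors as $M$, such that
\[\psi_1(\tau)\equiv e,\qquad\psi_2(\tau)\equiv e\kappa^{-2},\qquad\{t\bx_{\psi_1,2},\bx_{\psi_2,3}\}\neq0.\]
The last condition forces $\psi=(\psi_1\psi_2)^{-1}$ to be even. We take the conductor of $\psi_2$ so large at $2$ that $\psi$ and $\psi_1/\psi_2$ are non-trivial and, by (E3), $B_{2,\psi_1\psi_2}$ and $B_{2,\psi_2/\psi_1}$ are units.

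By Chebotarev's theorem there is a good prime $p\nmid M$ whose Frobenius also matches $\tau$ under $\overline\rho$, $\psi_1$ and $\psi_2$. Then $\psi(p)\equiv(\psi_1/\psi_2)(p)\equiv p^2$. Let $S$ be the set of prime divisors of $Mp$. Lemma \ref{lem:quat} applies to both $G^S_2(\psi_1,\psi_2)$ and $G_2^S(\psi,1)$, and the two characters of $\Z_S^\times$ are inverse to each other.

By Cayley--Dickson doubling, the quadratic space $B\oplus B$ is $\oct_\Q$. A maximal lattice containing $\cO_B\oplus\cO_B$ is even unimodular, so it is isometric to $\oct_\Z$, and the index is a power of $p$. Hence the product of the two series lies in $\Theta_8$.

So the form $F$ of Proposition \ref{prop:RS}, for $k_1=k_2=2$, $n=0$ and $R=p$, lies in $\Theta_8$. This gives $\lambda_\beta(F)=0$. On the other hand, with $\beta_p=\beta$, the product of Euler factors in that proposition is
\[(1-e\beta\kappa^{-1})(1-e\kappa\beta^{-1})(1-e\beta)(1-e\kappa^2\beta^{-1})\neq0.\]
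So $\lambda_\beta(F)\neq0$, a contradiction.
\end{proof}

\begin{cor}\label{cor:nine}
Suppose that $16p_0\mid M$. Let $h$ be a form of weight $9/2$ on $\Gamma_0(M)$, with trivial character and coefficients in $\cO$. Assume that all its constant terms lie in $\fl$. Then, for some admissible $S$, the form $h$ is congruent to the theta series of an $\cO$-valued $\Z_S^\times$-invariant Schwartz function on $\Lambda\otimes\Q_S$.
\end{cor}
\begin{proof}
We use the base point free pencil trick. The series $\theta_1=\sum_{y\in\Z}q^{y^2}$ and $\theta_2=\sum_{y\in2\Z}q^{y^2}$ are eta quotients. On $X_0(16)$ each has one simple zero, at the cusps $1/2$ and $1/8$ respectively. Their divisors $D_1,D_2$ on $X_0(M)_\F$ are therefore disjoint. Each has degree $d/24$, where $d$ is the index of $\Gamma_0(M)$.

Let $\mathcal K$ be the canonical sheaf, and $\mathcal M=\mathcal K^2(\mathrm{cusps})$ the sheaf of cusp forms of weight $4$. The reduction of $h/\theta_1$ is a section of $\mathcal M(D_1)$. The map $(g_1,g_2)\mapsto g_1+g_2\theta_2/\theta_1$ gives an exact sequence
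\[0\to\mathcal M(-D_2)\to\mathcal M\oplus\mathcal M\to\mathcal M(D_1)\to0.\]
We have $\deg\mathcal M(-D_2)-\deg\mathcal K=d/6-d/24>0$, so $H^1(\mathcal M(-D_2))=0$. Hence $h\equiv\theta_1g_1+\theta_2g_2$, with $g_1,g_2\in\rS_4(M,\F)$. Apply Proposition \ref{prop:basis} to $g_1$ and $g_2$, and lift the values of the resulting Schwartz function to $\cO$.
\end{proof}

\section{Global theta lifts from \texorpdfstring{$\pgl_2$ to $\grpF$ modulo $\ell$}{PGL2 to F4 modulo l}}\label{sec:global}
\subsection{Statement}
Let $k=2n+12$. Let $\lambda=a_1\circ t$ be a non-zero linear form on $\rS_k(N,\F)$ which is an eigenvector of all Hecke operators. Denote its eigenvalues by $a_m$ and its Galois representation by $\overline\rho$.

If $k=12$ we assume that $\overline\rho$ is irreducible. Then modular forms and cusp forms have the same localization at the eigenvalues of $\lambda$, so $\lambda$ extends uniquely to an eigenvector on all modular forms. We also extend $\lambda$ to the levels $N^r$ by the trace divided by the index $N^{r-1}$.

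\begin{thm}\label{thm:main}
Assume that $\ell>\max(k,17)$ and $\ell\nmid N$. If $\ell=31$ and $N$ is odd, assume that $a_2\neq2^{n+4}$. Then $\lambda(\vartheta_{J,\phi,Z_n})\neq0$ for some test function $\phi$ at the prime divisors of $N$ and some Albert lattice $J\subset\jord_\Q$ that agrees with $\jord_\Z$ at $\ell$.
\end{thm}

\subsection{Choice of the auxiliary data}
\begin{lemma}\label{lem:tau}
There are an element $\tau_0$ of the inertia group at $\ell$ and an eigenvalue $\beta$ of $\overline\rho(\tau_0)$ such that $\kappa=\omega(\tau_0)$ and $X=\beta\kappa^{-n}$ satisfy
\[\kappa^6\neq1,\qquad\kappa^8\neq1,\qquad X\notin\{\kappa^5,\kappa^8,-\kappa^3,-\kappa^4,-\kappa^5,-\kappa^6,-\kappa^7\}.\]
\end{lemma}
\begin{proof}
By theorems of Deligne and Fontaine \cite[Theorems 2.5 and 2.6]{Edix92}, the characters of inertia in $\overline\rho$ are either $\{1,\omega^{k-1}\}$ or $\{\omega_2^{k-1},\omega_2^{\ell(k-1)}\}$. Here $\omega_2$ is a fundamental character of level two.

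In the second case let $\omega_2(\tau_0)$ generate $\F_{\ell^2}^\times$. Then $\kappa$ is a primitive root, and $X\notin\F_\ell$ because $0<k-1<\ell+1$.

In the first case take $\beta=1$. We must avoid $\kappa^{n+5}=1$, $\kappa^{n+8}=1$, and $\kappa^{n+i}=-1$ for $3\leq i\leq7$. If $(\ell-1)/2\geq n+8$, a primitive root $\kappa$ does this. Otherwise $(\ell-1)/2$ is $n+6$ or $n+7$, and we take $\kappa$ of that order, which is at least $9$. Each forbidden equation would then give $1=-1$, or $\kappa^j=1$ with $0<j\leq8$.
\end{proof}

Choose a prime $p_0\nmid2N\ell$ whose Frobenius matches $\tau_0$ under $\overline\rho$ and on the $2\ell(\ell-1)$-th roots of unity. Then $p_0\equiv\kappa\pmod\ell$ and $p_0\equiv1\pmod{2(\ell-1)}$. Define $\tau$ as in \S\ref{sec:good}, so that $\overline\rho(\tau)=\overline\rho(\tau_0)$.

\begin{lemma}\label{lem:chi}
There is a primitive character $\chi$ with the following properties.
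\begin{enumerate}
\item Its conductor $C$ is a multiple of $2Np_0$ with the same prime divisors.
\item It is the square of a character unramified outside $C$. Moreover $\chi^2\neq1$ and $\chi(\tau)\equiv-\kappa^4$.
\item $B_{4,\overline\chi}$ is a unit.
\item $\{t\bx_{\overline\chi,n+8},\bx_{\overline\chi,n+11}\}\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the odd part of $\chi$, take wild characters of large conductor at the odd primes dividing $Np_0$, times the square of a tame character at $p_0$ that gives the required value at $\tau$. The $2$-part will be even, so it is a square as well.

Since $t\TT_\F$ is a line, Proposition \ref{prop:FJ} shows that $t$ has rank one on each of $H_\F^\pm$. So, for even $\chi$, the pairing in 4 is a product $\varphi_1(\bx_{\overline\chi,n+8})\,\varphi_2(\bx_{\overline\chi,n+11})$. Here $\varphi_1,\varphi_2$ are non-zero eigenclasses that do not depend on $\chi$. Now apply Proposition \ref{prop:NV} and (E3).
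\end{proof}

Define good primes with respect to the field $K$ cut out by $\overline\rho$, $\omega$ and $\chi$. A good prime $p$ does not divide $C$, and satisfies $p\equiv\kappa$ and $\chi(p)\equiv-p^4$. Moreover $\beta$ is a root of $Y^2-a_pY+p^{k-1}$.

\subsection{An exceptional theta series congruent to a bracket}
\begin{prop}\label{prop:bracket}
There are a finite set $S$, consisting of the prime divisors of $C$ and of good primes, and a test function $\phi$ at $S$, such that
\[\vartheta(\phi)\equiv\big[G_4^S(1,1),G^S_8(\chi,\overline\chi)\big]_n\pmod\fl.\]
\end{prop}
\begin{proof}
Fix a good prime $p_1$, and view $\chi$ modulo $L=(4Cp_1)^2$. Let $\chi_m$ be the character of $\Q(\sqrt m)$. By \cite[Proposition 1]{Shi75}, the Eisenstein series of weight $9/2$, level $L$ and character $\chi$ attached to the cusp $0$ is, after scaling,
\[
E=\sum_{m\geq1}m^{7/2}\,\pi^{-4}\rL(4,\chi\chi_m)\sum_{(ab)^2\mid m}\mu(a)\,\chi\chi_m(a)\,\chi^2(b)\,a^{-4}b^{-7}\;q^m .
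\]
It vanishes at the other cusps, and its constant term at $0$ is a unit times $\pi^{-8}\rL(8,\chi^2)$. All Euler factors at the primes dividing $L$ are omitted here.

The coefficients of $E$ lie in $\cO$. Indeed, let $m_0$ be the squarefree part of $m$. By the functional equation, $m_0^{7/2}\pi^{-4}\rL(4,\chi\chi_m)$ is an $\cO$-multiple of $B_{4,\overline\chi\chi_m}$, also when $\ell\mid m_0$. This Bernoulli number lies in $\cO$, because the conductor is not a power of $\ell$. The remaining factor $(m/m_0)^{7/2}$ clears the denominators $a^4b^7$.

The constant term at $0$ lies in $\fl$, because $1-\chi^2(p_1)p_1^{-8}\equiv0$ for the primitive character. The coefficient $c_1$ of $q$ is a unit, because $B_{4,\overline\chi}$ is a unit and $1-\chi(p_1)p_1^{-4}\equiv2$.

Twist $E$ by a square root of $\overline\chi$, taken modulo $L$. The result $h=\sum c(m)q^m$ has trivial character. It is an $\cO$-linear combination of translates of $E$, so its constant terms lie in $\fl$. The formula for $E$ gives, away from $L$,
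\[\zeta(s-3)\sum_mc(m^2)m^{-s}=c_1\,\rL(s,\chi)\,\rL(s-7,\overline\chi).\]
Apply Corollary \ref{cor:nine} to $h/c_1$, and then Lemma \ref{lem:boundary}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Take $S$ and $\phi$ from Proposition \ref{prop:bracket}. Let $R$ be the product of the primes of $S$ that do not divide $N$. We first choose, for each $p\mid R$, a root $\beta_p$ of $Y^2-a_pY+p^{k-1}$ such that Proposition \ref{prop:descent} applies to $X_p=p^{-n}\beta_p$.

For $p_0$ and for good primes take $\beta_p=\beta$, and use Lemma \ref{lem:tau}. For $p=2$ we have $\ell\nmid(2^6-1)(2^8-1)$, and the two candidates for $X_2$ have product $2^{11}$. If both lie in $\{\pm2^5,2^8\}$, then $\ell=31$ and both equal $2^8$. This gives $a_2=2^{n+9}=2^{n+4}$, which is excluded.

Let $\mathcal C$ be the tensor product of the module of test functions at the prime divisors of $N$ with the modules $\mathcal C_p$, $p\mid R$. A factor $\Phi_x$ at $p$ amounts to replacing $\jord_\Z$ by $J_x$ at $p$ and removing $p$ from $S$. So the map $\vartheta$ extends to $\mathcal C$, with values in integral modular forms, and \eqref{eq:scaling} remains true. For $\phi'\in\mathcal C$ put
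\[D(\phi')=\lambda_\beta\Big(\prod_{p\mid R}(\beta_p^{-1}\rU_p)^r\,\vartheta(\phi')\Big),\qquad r\gg0.\]
For large $r$ the form in parentheses has level $N^rR$, and the value does not depend on $r$.

Suppose that the theorem fails. The restriction of $\lambda_\beta$ to forms of level prime to $R$ is a multiple of $\lambda$. So $D$ kills every tensor whose factors at all $p\mid R$ are of the form $\Phi_x$. In each variable $p\mid R$, condition 2 of Proposition \ref{prop:descent} holds by \eqref{eq:scaling}. Condition 3 holds because, for such a function, the $p$-adic valuation of the trace is bounded on its support, so a power of $\rU_p$ kills the theta series. Applying the proposition to one prime at a time gives $D=0$.

Now apply Proposition \ref{prop:RS} with $M=N$, $k_1=4$, $k_2=8$ and $\psi_1=\psi_2=\overline\chi$. The integer $d=L_1L_2/NR$ is a multiple of $C$. Since $\chi$ is even, $\chi(m_1)=\chi(m_2)$ whenever $d\mid m_1+m_2$. Hence
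\[F=\rU_d\big[G_4^S(\overline\chi,\overline\chi),G_8^S(\chi^2,1)\big]_n=\rU_d\big[G^S_4(1,1),G_8^S(\chi,\overline\chi)\big]_n\equiv d^n\,\vartheta\big(\phi(d\,\cdot)\big).\]
So $\lambda_\beta(F)=d^nD(\phi(d\,\cdot))=0$.

On the other hand, the primes dividing $R'$ are good. The product of the four Euler factors at each of them is
\[(1+X\kappa^{-7})(1+\kappa^3X^{-1})(1+X\kappa^{-10}\kappa^4)(1+\kappa^4X^{-1})\]
up to a unit, and this is non-zero by Lemma \ref{lem:tau}. Together with Lemma \ref{lem:chi}, Proposition \ref{prop:RS} gives $\lambda_\beta(F)\neq0$. This is a contradiction.\qed

\section{Exceptional theta series and congruences}\label{sec:levelone}
\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:B}}
The restriction of Kim's form to $\mathrm{diag}(z_1,z_2,z_2)$ is $E_4(z_1)E_8(z_2)$. So \eqref{eq:zonal} gives
\begin{equation}\label{eq:E4E8}
\vartheta_{J_1,Z_n}=\tfrac1{240}[E_4,E_8]_n .
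\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\ell>k$. We may assume $k\geq16$. Let $\mathcal S\subset\rS_k(1,\F)$ be the span of the series in the statement. It contains $\vartheta_{J,P}$ for every Albert lattice $J$ and every $P\in\cV_n(J)\otimes\cO$. We must show that $\mathcal S$ is the whole space.

We first show that $\mathcal S$ is stable under $\TT_\F$. Let $p\neq\ell$. The function $p^8\chi_{26}$, where $\chi_{26}$ is the character of the $26$-dimensional representation, is the Satake transform of an integral combination of double cosets \cite{Gross98}. By \cite[Remark 3.2.4 and Corollary 6.2.3]{Shan}, its eigenvalue on the lift of $f$ is
\begin{equation}\label{eq:satake}
p^{-n}[6]\,a_p(f)+p^4[9]+p^6[5].
\end{equation}
So $(p^{-n}[6]\rT_p+p^4[9]+p^6[5])\vartheta_{J,P}$ is an integral combination of series $\vartheta_{J',P}$, where $J'$ agrees with $J$ away from $p$. Thus $\rT_p$ preserves $\mathcal S$ when $p^6\not\equiv1\pmod\ell$.

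These operators generate $\TT_\F$. Indeed, the Galois pseudo-character $\mathbf t$ with values in $\TT_\F$ satisfies
\[\mathbf t(gh^2)+\omega(h)^{k-1}\mathbf t(g)=\mathbf t(gh)\mathbf t(h).\]
If $\omega(g)^6=1$ and $\omega(h)$ is a primitive root, then $\omega^6$ is non-trivial on $h$, $gh$ and $gh^2$, because $\ell>13$. So we obtain every $\rT_p$ with $p\neq\ell$. As noted in Proposition \ref{prop:FJ}, $\rT_\ell$ is not needed.

If $\mathcal S$ were a proper subspace, it would now be killed by an eigenvector $\lambda$. This contradicts Theorem \ref{thm:main}, except possibly when $\ell=17$ or $31$.

If $\ell=17$, then $k=16$ and the space is a line. By \eqref{eq:E4E8}, $\vartheta_{J_1,Z_2}=56q+\cdots$, which spans it. If $\ell=31$, then $k\leq30$, and the following table shows that $2^{n+4}$ is never an eigenvalue of $\rT_2$. So Theorem \ref{thm:main} applies.
\[
\begin{array}{c|l|c}
k&\text{characteristic polynomial of }\rT_2&\text{value at }2^{n+4}\text{ modulo }31\\\hline
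16&Y-216&3\\
18&Y+528&5\\
20&Y-456&17\\
22&Y+288&25\\
24&Y^2-1080Y-20468736&12\\
26&Y+48&19\\
28&Y^2+8280Y-195250176&4\\
30&Y^2-8640Y-454569984&16
\end{array}
\]
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:modular}, $\vartheta_{J,\phi,P}$ is an integral form of level $N^r$ for some $r$. Its normalized trace to level $N$ is integral, and is cuspidal if $k>12$. If $k=12$, the form $\lambda_f$ factors through a non-Eisenstein localization. In both cases $\lambda_f(\vartheta_{J,\phi,P})\in\cO$.

The reduction of $\lambda_f$ is a non-zero eigenvector of all Hecke operators. For $N>1$, apply Theorem \ref{thm:main} to it, and note that a multiple of $Z_n$ by an integer prime to $\ell$ lies in $\cV_n(J)$. For $N=1$ and $k>12$, use Theorem \ref{thm:B}. For $f=\Delta$, irreducibility excludes $\ell=691$, and $1800/691$ is a unit.
\end{proof}

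\subsection{Proof of Theorem \ref{thm:C}}
For a level one form $\alpha$ put $\vartheta(\alpha)=\sum_i|\Gamma_i|^{-1}\vartheta_{J_i,\alpha(J_i)}$. For a linear form $\lambda$ on cusp forms, define $\alpha_\lambda$ by $(\alpha_\lambda(J),P)=\lambda(\vartheta_{J,P})$. Then $(\alpha_\lambda,\alpha)=\lambda(\vartheta(\alpha))$.

The elements of trace one in $J_1\cap\Omega^+$ are the three diagonal idempotents, which $\Gamma_1$ permutes transitively. The lattice $J_2$ has no such element \cite{EG}. Hence $\vartheta(\alpha_{a_1})=3|\Gamma_1|^{-1}\vartheta_{J_1,Z_n}$. By \eqref{eq:E4E8} and Zagier's formula \cite[Proposition 6]{Zagier},
\[\langle\vartheta_{J_1,Z_n},f\rangle=\binom{n+7}{7}\frac{(k-2)!}{(4\pi)^{k-1}}\sum_m\frac{a_m(f)\sigma_3(m)}{m^{n+11}}.\]
The sum is $\rL(f,n+8)\rL(f,n+11)/\zeta(8)$, so $\lambda_f(\vartheta_{J_1,Z_n})=\mathcal L(f)$. By \eqref{eq:satake}, the lifts of distinct eigenforms are orthogonal. Since $a_1=\sum_f\lambda_f/\eta_f$, we get for every Hecke operator $t$, with eigenvalue $t(f)$ on $f$,
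\begin{equation}\label{eq:inner}
(\alpha_f,\alpha_{a_1\circ t})=t(f)\,\eta_f^{-1}(\alpha_f,\alpha_f)=t(f)\,\frac{3\mathcal L(f)}{|\Gamma_1|}.
\end{equation}
This proves the norm formula.

Let $\ell>k$. Then $\mathcal L(f)=\lambda_f(\vartheta_{J_1,Z_n})\in\cO$. The pairing of $n\varpi_4+\rho$ with the highest coroot is $2n+11<\ell$. So $\cV_n(J)\otimes\F$ is an irreducible representation of the algebraic group \cite[II.5.6]{Jantzen}, and $\cV_n(J)\otimes\cO$ is homothetic to its dual lattice. For $J=J_1$, both lattices contain $Z_n$, and $(Z_n,Z_n)=\binom{n+7}7$ is a unit. So they are equal. The same holds for $J_2$, which is isomorphic to $J_1$ over $\Z_\ell$.

As $\ell\nmid|\Gamma_1||\Gamma_2|$, the lattice $\mathcal A$ of forms with $\alpha(J_i)\in\cV_n(J_i)\otimes\cO$ is self-dual. By Theorem \ref{thm:B}, the map $\vartheta:\mathcal A\to\rS_k(1,\cO)$ is onto. So the image $\mathcal A^\theta=\{\alpha_{a_1\circ t}:t\in\TT\}$ of its transpose is a direct summand, and $\alpha_f$ is non-zero modulo $\fl$.

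The orthogonal complement of $\mathcal A^\theta$ is $\ker\vartheta$, and this remains true modulo $\fl$. Thus $\alpha_f$ is congruent to an element of $\ker\vartheta$ exactly when $(\alpha_f,\mathcal A^\theta)\subset\fl$. By \eqref{eq:inner}, this means $\mathcal L(f)\in\fl$. The Hecke operators at primes $p\neq\ell$ preserve $\ker\vartheta$, so the last assertion follows from the Deligne--Serre lifting lemma.\qed

\begin{ex}\label{ex:179}
For $k=24$, formula \eqref{eq:E4E8} gives $\vartheta_{J_1,Z_6}=12\,(157q+202872q^2+\cdots)$. Modulo $179$ we have $202872/157\equiv54$, and the eigenvalues of $\rT_2$ are $54$ and $131$. So this series is congruent to a multiple of one eigenform, and $\mathcal L(f)\in\fl$ for the other eigenform $f$. By Theorem \ref{thm:C}, there is a level one eigenform on $\grpF$ of weight $6\varpi_4$ which is orthogonal to all theta lifts from $\pgl_2$, and whose Hecke eigenvalues away from $179$ are congruent to those of the lift of $f$ modulo a prime above $179$.
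\end{ex}

\end{document}
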